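\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{\bf Global weak solutions of the three-dimensional compressible
primitive equations with gravity and density-dependent bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove that the three-dimensional compressible
primitive equations have global weak solutions when the shear viscosity is
constant and the bulk viscosity grows like $\rho^\beta$, $\beta>1$. The data
may be large and discontinuous, and may contain vacuum. The result holds for
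an ideal gas under gravity with any prescribed vertical temperature profile,
and, without gravity, for the pressure $\rho^\gamma$ with every $\gamma\ge1$.
The proof rests on an identity for vertical moments of the effective viscous
flux, in which the vertical shear produces a nonlocal correction.

\section{Introduction}
The atmosphere is thin compared with its horizontal extent, so its vertical
momentum equation is commonly replaced by the hydrostatic balance. This gives
the compressible primitive equations (see \cite{LTW,ENS,LT1}):
\begin{equation}\label{cpe}
\begin{cases}
\rho_t+\dv(\rho v)+(\rho w)_z=0,\\
(\rho v)_t+\dv(\rho v\otimes v)+(\rho wv)_z+\nabla P
 =\mu\Delta v+\nabla(\lambda(\rho)\dv v)+\mu'v_{zz},\\
P_z=-g\rho .
\end{cases}
\end{equation}
Here $(x,z)\in\Omega=\T\times(0,1)$ with $\T=\mathbb R^2/\mathbb Z^2$, and
$\nabla$, $\dv$, $\Delta$ act on $x$ only. The unknowns are the density
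$\rho\ge0$, the horizontal velocity $v\in\mathbb R^2$ and the vertical
velocity $w$. The initial and boundary conditions are
\begin{equation}\label{ibc}
(\rho,\rho v)|_{t=0}=(\rho_0,\rho_0v_0),\qquad (\rho w,v_z)|_{z=0,1}=0 .
\end{equation}
The coefficients $\mu,\mu'$ are positive constants. The bulk viscosity follows
the law of Vaigant and Kazhikhov \cite{VK}:
\begin{equation}\label{visc}
\lambda(\rho)=\lambda_0+\lambda_1\rho^\beta,\qquad
\lambda_0\ge0,\quad\lambda_1>0,\quad\beta>1 .
\end{equation}
We treat two equations of state.
\begin{itemize}
\item[(G)] {\it Ideal gas under gravity:} $g>0$ and $P=\Theta(z)\rho$, where
$\Theta\in C^2([0,1])$ is a given positive temperature profile. In this case
we put $\gamma=1$.
\item[(I)] {\it Isentropic gas without gravity:} $g=0$ and $P=\rho^\gamma$
with $\gamma\ge1$.
\end{itemize}
In both cases the hydrostatic balance means that
\begin{equation}\label{prof}
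\rho=m(z)\xi(t,x),\qquad P=n(z)\xi^\gamma,\qquad \int_0^1m\,dz=1 .
\end{equation}
In case (I), $m=n=1$. In case (G), $n=\Theta m$ is a positive multiple of
$\exp(-g\int_0^z\Theta^{-1})$. Set
\begin{equation}\label{UV}
U=\int_0^1mv\,dz,\qquad V(z)=\int_0^zm(v-U)\,dz' .
\end{equation}
Then $V|_{z=0,1}=0$, and the continuity equation with its boundary conditions
is equivalent to
\begin{equation}\label{cont}
\xi_t+\dv(\xi U)=0,\qquad \rho w=-\dv(\xi V).
\end{equation}
Thus $w$ contains a derivative of the density, which the energy does not
control. This is the main obstacle to a theory like that of Lions \cite{L2}
and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for the Navier--Stokes
equations.

For the incompressible primitive equations, Cao and Titi \cite{CT} proved
global regularity for large data. The compressible system has local strong
solutions \cite{LT2}, and it has global large solutions when there is only one
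horizontal variable \cite{GK,EN,2D}. In three dimensions the first large-data
results concern viscosities that vanish at vacuum in such a way that the
Bresch--Desjardins entropy bounds $\nabla\sqrt\rho$. Under this structure, and
for $\nabla\sqrt{\rho_0}\in L^2$, Ersoy, Ngom and Sy \cite{ENS} proved the
stability of weak solutions, and Liu and Titi \cite{LT1} and Wang, Dou and Jiu
\cite{WDJ} proved existence. The work closest to ours is the recent paper
\cite{3D}. It constructs weak solutions for finite-energy data when the
density is independent of $z$ and $P=\rho^\gamma$ with $\gamma>2$.

That result leaves out both gravity and the exponents of real gases, which lie
in $[1,5/3]$. We show that under (\ref{visc}) both can be included, with no
derivative of the density at our disposal. Throughout the paper,
$$
q=1+\beta>2,\qquad \bar n=\int_0^1n\,dz,\qquad
E=\int_\Omega\frac12\rho|v|^2\,dxdz+\bar n\int_{\T}H(\xi)\,dx,
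$$
where $H(s)=s^\gamma/(\gamma-1)$ if $\gamma>1$, and $H(s)=s\log s-s+1$ if
$\gamma=1$.

\begin{defn}\label{def}
A pair $(\xi,v)$, with $\rho,P,U,V$ given by (\ref{prof}) and (\ref{UV}), is a
global weak solution of (\ref{cpe}), (\ref{ibc}) if the following holds for
every $T>0$.

(i) $0\le\xi\in L^\infty(0,T;L^q\cap L^\gamma)\cap C([0,T];L^1)$,
$v\in L^2(0,T;H^1(\Omega))$, $\sqrt\rho\,v\in L^\infty(0,T;L^2)$ and
$\sqrt{\lambda(\rho)}\dv v\in L^2(0,T;L^2)$.

(ii) $\xi_t+\dv(\xi U)=0$ in distributions, and $m\xi(0)=\rho_0$.

(iii) For all $\varphi\in C_c^\infty([0,T)\times\overline\Omega;\mathbb R^2)$,
\begin{align}
&\int_0^T\!\!\int_\Omega\Big(\rho v\cdot\varphi_t
 +\rho v\cdot(v\cdot\nabla)\varphi+\xi V\cdot\nabla(v\cdot\varphi_z)
 +P\dv\varphi\Big)+\int_\Omega\rho_0v_0\cdot\varphi(0)\nonumber\\
&\qquad=\int_0^T\!\!\int_\Omega\Big(\mu\nabla v:\nabla\varphi
 +\lambda(\rho)\dv v\dv\varphi+\mu'v_z\cdot\varphi_z\Big).\label{weak}
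\end{align}

(iv) For almost every $t\in(0,T)$,
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega\Big(\mu|\nabla v|^2+\lambda(\rho)(\dv v)^2
+\mu'|v_z|^2\Big)\le E(0)+\int_0^t\!\!\int_\Omega(n-\bar nm)\xi\dv v .
\end{equation}
\end{defn}

Since $q>2$, (i) gives $\xi V\in L^2((0,T)\times\Omega)$, and every integral
in (\ref{weak}) converges absolutely. The third term is the pairing of
$\rho w=-\dv(\xi V)$ with $v\cdot\varphi_z$. Hence (\ref{weak}) is the
momentum equation in the sense of distributions. The last term of
(\ref{energy}) vanishes in case (I) and for an isothermal atmosphere.

\begin{thm}\label{main}
Assume (\ref{visc}) and either (G) or (I). Let $\rho_0=m\xi_0$, where
$$
0\le\xi_0\in L^{1+\beta}(\T)\cap L^\gamma(\T),\qquad \xi_0\not\equiv0,\qquad
\sqrt{\rho_0}\,v_0\in L^2(\Omega).
$$
Then (\ref{cpe}), (\ref{ibc}) has a global weak solution. For every $T>0$ it
satisfies
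\begin{equation}\label{bound}
\sup_{0\le t\le T}\int_{\T}\xi^{1+\beta}\,dx
+\int_0^T\!\!\int_{\T}\xi^{\gamma+1}\,dxdt\le C,
\end{equation}
where $C$ depends only on $T$, the coefficients, the total mass and the above
norms of the data.
\end{thm}

The assumption $\lambda_1>0$ is essential to our proof, although $\lambda_1$
may be arbitrarily small. The theorem therefore makes no claim about constant
bulk viscosity. Nor does it cover $P=\rho^\gamma$ with both $\gamma>1$ and
$g>0$, for which (\ref{prof}) fails.

We now describe the proof. Its central quantity is the effective viscous flux
of the layer at height $z$,
\begin{equation}\label{flux}
G=\nu(\xi,z)\dv v-n(z)\xi^\gamma,\qquad \nu(s,z)=\mu+\lambda(m(z)s).
\end{equation}
Because of the term $(\rho wv)_z$, we use $G$ only through its moments
$\int_0^1\chi G\,dz$. For $\chi=m^{1-\beta}$, the leading part of the moment
is $\lambda_1\xi^\beta\dv U$, and $U$ is exactly the velocity that transports
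$\xi$. This leads to (\ref{bound}) in Section 2. The idea of gaining
integrability from a growing bulk viscosity comes from \cite{VK}.

The harder step is the compactness of the density. For the Navier--Stokes
equations, Lions' identity says that oscillations of the flux are uncorrelated
with those of the density. Here the identity acquires an extra term. In Section
3 we show that, along approximate solutions,
\begin{equation}\label{idea}
b(\xi_j)\Big(\int_0^1\chi\,(G_j-\overline G)\,dz
-\mathbb A_\chi:\nabla^2\Delta^{-1}(\xi_j-\xi)\Big)\wto0,
\end{equation}
where the matrix $\mathbb A_\chi$ is quadratic in $v$. The new term is
nonlocal, its coefficient is unbounded, and in general it has no sign. A
similar nonlocal difficulty arises for anisotropic viscosity; see Bresch and
Jabin \cite{BJ}. In Section 4 we use all the moments to recover $\dv U$. We
find that a convexity defect $\delta\ge0$ of the density satisfies
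$\delta_t+\dv(\delta U)\le K\delta$, with $K$ integrable on each set
$\{\xi\le L\}$. This forces $\delta=0$. Propagating the vanishing of a defect
with a merely integrable coefficient is an idea used by Lions and Masmoudi
\cite{LM} for viscoelastic flows.

\section{Approximate solutions and uniform estimates}
Fix $T>0$ and let $Q=(0,T)\times\T$. We abbreviate $L^r(0,T;L^s)$ to
$L^rL^s$. The mean of $f$ over $\T$ is $\langle f\rangle$, and $\Delta^{-1}f$
is the mean-free solution of $\Delta\phi=f-\langle f\rangle$. The matrix of
operators $\RR=\nabla^2\Delta^{-1}$ is bounded on $L^r(\T)$ for $1<r<\infty$.

For a function of $(t,x,z)$ put $|f|_*=(\int_0^1|f|^2dz)^{1/2}$. Minkowski's
inequality and the Sobolev inequality on $\T$ give
\begin{equation}\label{sob}
|U|+|V|\le C|v|_*,\qquad
\big\||v|_*\big\|_{L^r(\T)}\le C_r\|v\|_{H^1(\Omega)}\quad(r<\infty).
\end{equation}
For a fixed $v\in L^2H^1$ and $s>1$, we shall often use that
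\begin{equation}\label{equi}
f_j\ \text{bounded in }L^\infty L^s\quad\Longrightarrow\quad
f_j|v|_*^2\ \text{is equi-integrable on }Q.
\end{equation}
Indeed, $|v|_*^2$ is the sum of a bounded function and a function of
arbitrarily small norm in $L^1L^{s'}$.

Two classical results are also needed.
\begin{itemize}
\item[(S)] (Simon \cite{S}.) Let $X\subset Y\subset Z$ be Banach spaces, the
first embedding being compact. A sequence bounded in $L^\infty(0,T;X)$, with
time derivatives bounded in $L^1(0,T;Z)$, is relatively compact in
$L^r(0,T;Y)$ for all $r<\infty$. If it is bounded only in $L^2(0,T;X)$, the
conclusion holds for $r=2$.
\item[(DL)] (DiPerna and Lions \cite{DL}; see also \cite{NS}.) Let
$U\in L^2H^1$ and $f\in L^2(Q)$, and let a superscript $\sigma$ denote
mollification in $x$. Then $\dv(f^\sigma U)-\dv(fU)^\sigma\to0$ in $L^1(Q)$.
Consequently, a nonnegative solution $\xi\in L^\infty L^q$ of
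$\xi_t+\dv(\xi U)=0$ lies in $C([0,T];L^1)$ and satisfies
$b(\xi)_t+\dv(b(\xi)U)+(\xi b'(\xi)-b(\xi))\dv U=0$ for every $b\in C^1$ with
$|b'(s)|\le C(1+s)^{q/2-1}$.
\end{itemize}

The first lemma handles the velocity in both of our limit passages.

\begin{lem}\label{lem:vel}
Let $\xi_j\ge0$ be bounded in $L^\infty L^q$, with $\xi_j\to\xi$ in
$C([0,T];L^q_{\rm weak})$. Let $v_j\wto v$ in $L^2H^1$, and let
$\sqrt{\rho_j}\,v_j$ be bounded in $L^\infty L^2$. Suppose that, for each
$\varphi$ in a dense subset of $H^1(\Omega)$, the functions
$\int_\Omega\rho_jv_j\cdot\varphi$ are bounded in $BV(0,T)$ for large $j$.
Then
\begin{equation}\label{vel}
\int_Q(\xi_j+\xi)|v_j-v|_*^2\to0,\qquad
\xi_j|v_j-v|_*\to0\ \text{ in }L^2(Q).
\end{equation}
If also $\xi_j\to\xi$ in measure, then $\xi_jv_j\to\xi v$ and
$\xi_jV_j\to\xi V$ in $L^2((0,T)\times\Omega)$, and the first three terms of
(\ref{weak}) pass to the limit.
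\end{lem}

\begin{proof}
The embedding $L^{4/3}(\Omega)\subset H^1(\Omega)^*$ is compact. Hence
$\rho_j\to\rho$ in $C([0,T];(H^1)^*)$, and $\rho_jv_j\to\rho v$ in
distributions. The functions $\rho_jv_j(t)$ are bounded in $L^{4/3}$, so they
stay in a compact subset of $(H^1)^*$. By the $BV$ bound, their pairings with a
dense set converge in $L^2(0,T)$. Therefore $\rho_jv_j\to\rho v$ in
$L^2(0,T;(H^1)^*)$.

It follows that the integrals of $\rho_jv_j\cdot v_j$ and $\rho_jv_j\cdot v$
tend to that of $\rho|v|^2$. So does the integral of $\rho_j|v|^2$, by
(\ref{sob}) and dominated convergence in $t$. Since $m$ is bounded below,
$\int_Q\xi_j|v_j-v|_*^2\to0$. Next, $|v_j-v|_*^2$ is bounded in $L^1W^{1,1}$,
and $W^{1,1}(\T)\subset L^{q'}$ is compact because $q'<2$. Thus
$\int_Q(\xi_j-\xi)|v_j-v|_*^2\to0$, which proves the first limit.

By H\"older's inequality, $\xi_j|v_j-v|_*\to0$ in $L^2L^{4/3}$. By
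(\ref{sob}) this sequence is bounded in $L^2L^s$ for $2<s<q$, and
interpolation gives the second limit. Finally, if $\xi_j\to\xi$ in measure,
then $(\xi_j-\xi)|v|_*\to0$ in $L^2(Q)$ by (\ref{equi}). This gives the strong
convergence of $\xi_jv_j$ and $\xi_jV_j$. In (\ref{weak}) they are multiplied
by factors that converge weakly in $L^2$.
\end{proof}

For $0<\ep<1$, choose smooth data $\xi_{0,\ep}>0$ and $v_{0,\ep}$ such that
$\langle\xi_{0,\ep}\rangle=\langle\xi_0\rangle=:M$,
$$
\xi_{0,\ep}\to\xi_0\ \text{ in }L^q\cap L^\gamma,\qquad
\sqrt{\rho_{0,\ep}}\,v_{0,\ep}\to\sqrt{\rho_0}\,v_0\ \text{ in }L^2,
$$
and these norms are bounded in terms of those of the data. Following
\cite{FNP}, we add diffusion to the continuity equation:
\begin{equation}\label{econt}
\xi_t+\dv(\xi U)=\ep\Delta\xi,\qquad\xi(0)=\xi_{0,\ep}.
\end{equation}
The approximate momentum equation is (\ref{weak}), with the new data and with
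\begin{equation}\label{emom}
\rho v\cdot(v\cdot\nabla)\varphi\quad\text{replaced by}\quad
v\cdot\big((\rho v-\ep\nabla\rho)\cdot\nabla\big)\varphi .
\end{equation}
Constants $C$ are independent of $\ep$.

\begin{lem}\label{lem:app}
The problem (\ref{econt}), (\ref{emom}) has a global solution with $\xi\ge0$
and $\langle\xi\rangle=M$, such that $\xi^{r/2}\in L^\infty L^2\cap L^2H^1$
for every $2\le r<\infty$. It satisfies (\ref{energy}) and
\begin{equation}\label{unif}
\operatorname*{ess\,sup}_{0<t<T}E(t)+\int_0^T\mathcal D\,dt\le C,\qquad
\mathcal D=1+\|v\|_{H^1(\Omega)}^2+\int_\Omega\nu(\dv v)^2 .
\end{equation}
For every $b\in C^2$ with polynomially bounded $b''$,
\begin{equation}\label{ren}
b(\xi)_t+\dv(b(\xi)U)+(\xi b'(\xi)-b(\xi))\dv U
=\ep\Delta b(\xi)-\ep b''(\xi)|\nabla\xi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $X_N$ be the space of vector fields that are trigonometric polynomials in
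$x$ and polynomials in $z$, of degree at most $N$. For $v\in C([0,T];X_N)$,
equation (\ref{econt}) has a positive classical solution, which depends
locally Lipschitz continuously on $v$. The contraction argument of
\cite[Section 2]{FNP} gives a local solution of the momentum equation with
$v(t)$ and the test functions in $X_N$. The term containing $V$ is linear in
$\xi$ and quadratic in $v$, so it enters that argument like the usual
convective term.

We have $V|_{z=0,1}=0$ and $V_z=m(v-U)$. Integration by parts therefore gives
$$
\int_\Omega\Big((\rho v-\ep\nabla\rho)\cdot\nabla\frac{|v|^2}2
+\xi V\cdot\nabla\partial_z\frac{|v|^2}2\Big)
=\int_\Omega m\big(\ep\Delta\xi-\dv(\xi U)\big)\frac{|v|^2}2
=\int_\Omega\rho_t\frac{|v|^2}2 .
$$
By convexity, $\frac d{dt}\int H(\xi)+\int\xi^\gamma\dv U\le0$. Testing the
momentum equation with $v$ now yields (\ref{energy}), since $n=\bar nm$ unless
$\gamma=1$. As $s^2/\nu(s,z)\le Cs$, we have
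$$
\Big|\int_\Omega(n-\bar nm)\xi\dv v\Big|
\le\frac12\int_\Omega\nu(\dv v)^2+CM .
$$
The first term is absorbed by the dissipation, because
$\|\dv v\|_{L^2}\le\|\nabla v\|_{L^2}$. So $E$ and the integrated dissipation
are bounded. Since $H$ is superlinear, the measure of $\{\xi(t)\ge M/2\}$ has
a positive lower bound. Poincar\'e's inequality then gives
$\|v\|_{L^2}\le C\|(\nabla v,v_z,\sqrt\rho\,v)\|_{L^2}$. This proves
(\ref{unif}) for the Galerkin solutions, and they are global.

For $r\ge2$, equation (\ref{econt}) and Ladyzhenskaya's inequality on $\T$
give
$$
\frac d{dt}\int\xi^r+\frac{4(r-1)}r\,\ep\int|\nabla\xi^{r/2}|^2
\le C_r\|\dv U\|_{L^2}\|\xi^{r/2}\|_{L^2}\|\xi^{r/2}\|_{H^1}.
$$
By Gronwall's inequality, $\xi^{r/2}$ is bounded in
$L^\infty L^2\cap L^2H^1$ independently of $N$, for fixed $\ep$. Also $\xi_t$
is bounded in $L^2H^{-1}$. Along a subsequence the densities therefore converge
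in $C([0,T];L^r_{\rm weak})$ and, by (S), strongly in $L^r(Q)$ for all
$r<\infty$.

Lemma \ref{lem:vel} applies, the $BV$ bounds being supplied by the Galerkin
equations. It lets us pass to the limit in the convective terms. For the term
with $\ep$ we use
$-\int v\cdot(\nabla\rho\cdot\nabla)\varphi
=\int\rho(\nabla v:\nabla\varphi+v\cdot\Delta\varphi)$.
The pressure and viscous terms converge by the strong convergence of the
density. The inequalities persist by lower semicontinuity, and a diagonal
argument covers all $T$. Finally, (\ref{ren}) is the chain rule for
$\xi_t\in L^2H^{-1}$ and $b'(\xi)\in L^2H^1$.
\end{proof}

We next derive the equation for the moments of the flux. For a Lipschitz
function $\chi$ on $[0,1]$, define
\begin{equation}\label{mom}
\begin{aligned}
W&=\int_0^1\chi mv\,dz,&
\KK&=\int_0^1(\chi m\,v\otimes v+\chi'\,V\otimes v)\,dz,\\
F&=\int_0^1\chi G\,dz,&
f&=\int_0^1\chi'\big(\xi(V\cdot\nabla)v-\mu'v_z\big)\,dz .
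\end{aligned}
\end{equation}
The momentum equation contains at most one $z$-derivative of the test
function. So we may take $\varphi=\chi(z)\nabla\phi(t,x)$, and we obtain
\begin{equation}\label{meq}
\frac d{dt}\int_{\T}\xi W\cdot\nabla\phi=\int_{\T}\Big(\xi W\cdot\nabla\phi_t
+(\xi\KK-\ep\nabla\xi\otimes W):\nabla^2\phi+f\cdot\nabla\phi-F\Delta\phi\Big).
\end{equation}
Equivalently, $\psi=\Delta^{-1}\dv(\xi W)$ satisfies
\begin{equation}\label{psi}
\psi_t=F-\langle F\rangle-\RR:(\xi\KK-\ep\nabla\xi\otimes W)+\Delta^{-1}\dv f .
\end{equation}

\begin{lem}\label{lem:den}
The solutions of Lemma \ref{lem:app} satisfy
\begin{equation}\label{den}
\sup_{0\le t\le T}\int_{\T}\xi^q
+\int_Q\big(\xi^{\gamma+1}+\ep|\nabla\xi|^2\big)\le C.
\end{equation}
\end{lem}

\begin{proof}
Take $\chi=m^{1-\beta}$ and put $c=\int_0^1\chi n\,dz>0$. Then
$$
F=\lambda_1\xi^\beta\dv U-c\,\xi^\gamma+(\mu+\lambda_0)\int_0^1\chi\dv v\,dz .
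$$
By (\ref{ren}) with $b(s)=s^q$,
\begin{align}
-\int_{\T}F\xi&=\frac{\lambda_1}\beta\frac d{dt}\int_{\T}\xi^q
+\lambda_1q\ep\int_{\T}\xi^{\beta-1}|\nabla\xi|^2\nonumber\\
&\qquad+c\int_{\T}\xi^{\gamma+1}
-(\mu+\lambda_0)\int_\Omega\chi\xi\dv v .\label{Fxi}
\end{align}
We compute the left side from (\ref{meq}) with $\phi=\Delta^{-1}\xi$. For this
choice,
$$
\Delta\phi=\xi-M,\qquad\nabla^2\phi=\RR\xi,\qquad
\nabla\phi_t=\ep\nabla\xi-\RR(\xi U)\in L^2(Q).
$$
It is admissible by mollification, since $\xi\in L^\infty L^r$ for every
finite $r$.

Let $X(t)=1+\int\xi^q$. As $q>2$, (\ref{sob}) gives
$$
\|\RR\xi\|_{L^q}+\|\nabla\phi\|_{L^\infty}\le CX^{1/q},\qquad
\big\|(\xi+|\RR\xi|)|v|_*\big\|_{L^2}\le C\mathcal D^{1/2}X^{1/q}.
$$
Together with (\ref{unif}), these bounds yield
\begin{gather*}
\Big|\int\xi W\cdot\nabla\phi\Big|\le CX^{1/q},\qquad
M\int|F|+\int_\Omega\xi|\dv v|\le C\mathcal DX,\\
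\int\Big(|\xi W||\RR(\xi U)|+\xi|\KK||\RR\xi|+|f||\nabla\phi|\Big)
\le C\mathcal DX^{2/q},\\
\ep\int|\nabla\xi||W|(\xi+|\RR\xi|)
\le\ep^2\int|\nabla\xi|^2+C\mathcal DX^{2/q}.
\end{gather*}
Testing (\ref{econt}) with $\ep\xi$, we also find
$$
\ep^2\int_0^t\!\!\int|\nabla\xi|^2\le\ep\int\xi_{0,\ep}^2
+\int_0^t\!\!\int\xi^2|U|^2\le C+C\int_0^t\mathcal DX .
$$
Now integrate (\ref{meq}) and (\ref{Fxi}) in time. For almost every $t$,
$$
X(t)+\int_0^t\!\!\int\big(\xi^{\gamma+1}+\ep\xi^{\beta-1}|\nabla\xi|^2\big)
\le C+CX(t)^{1/q}+C\int_0^t\mathcal DX .
$$
Young's and Gronwall's inequalities bound the left side. In particular
$\ep|\nabla\xi|^2$ is controlled on $\{\xi\ge1\}$. On $\{\xi<1\}$ it is
controlled by (\ref{ren}) with $b(s)=(1+s)\log(1+s)$, for which
$|sb'-b|\le s$.
\end{proof}

\section{The effective viscous flux}
Let $(\xi_j,v_j)$ be the approximate solutions for a sequence $\ep_j\to0$. We
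pass to subsequences without relabelling, and a bar denotes a weak limit in
$L^1$. By (\ref{unif}), (\ref{den}) and (\ref{econt}),
$$
\xi_j\to\xi\ \text{ in }C([0,T];L^q_{\rm weak}),\qquad
v_j\wto v\ \text{ in }L^2H^1,\qquad
\ep_j\nabla\xi_j\to0\ \text{ in }L^2(Q).
$$
The momentum equation supplies the $BV$ bounds of Lemma \ref{lem:vel}. Hence
(\ref{vel}) holds, and $\xi_t+\dv(\xi U)=0$ with $\xi(0)=\xi_0$.

The functions $\sqrt{\nu(\xi_j,z)}$ are bounded in $L^\infty L^{2q/\beta}$,
and $2q/\beta>2$. So (\ref{unif}) and (\ref{den}) show that $G_j$ is bounded
in $L^r((0,T)\times\Omega)$ for some $r>1$. Let $G_j\wto\overline G$.
Moreover, $\xi_j|v_j|_*$ is bounded in $L^\infty L^{4/3}\cap L^2L^s$ for
$2<s<q$, hence in $L^p(Q)$ for some $p>2$. After decreasing $r>1$, the
functions $f_j$ of (\ref{mom}) are therefore bounded in $L^r(Q)$.

Put $d_j=\xi_j-\xi$. Let $s\in\{1,2\}$, and let $a\in L^sL^p$ for all finite
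$p$. Then
\begin{equation}\label{comm}
\RR(a\,d_j)-a\,\RR d_j\to0\quad\text{in }L^sL^2 .
\end{equation}
To see this, note that the commutator of $\RR$ with a smooth function is
compact on $L^q$. By approximation, the commutator with $a(t)$ is compact from
$L^q$ to $L^2$. Since $d_j(t)\wto0$ in $L^q$ for every $t$, dominated
convergence gives (\ref{comm}).

We measure oscillations with the function
$$
\Phi(y)=\min\{y^2,y^\kappa\}\quad(y\ge0),\qquad
\kappa=\min\Big\{2,\frac{3+\beta}4\Big\}.
$$
Note that $1<\kappa<q/2<\beta$. The next lemma says that $\RR$ does not move
oscillations from one place to another.

\begin{lem}\label{lem:loc}
Almost everywhere in $Q$,
\begin{equation}\label{loc}
\overline{\Phi(|\RR d_j|)}\le C\,\overline{\Phi(|d_j|)} .
\end{equation}
Both $d_j$ and $\RR d_j$ tend to zero in measure on $\{\xi=0\}$.
\end{lem}

\begin{proof}
We have $\Phi(y+y')\le4\Phi(y)+4\Phi(y')$. Split a function $u$ into its parts
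on $\{|u|\le1\}$ and $\{|u|>1\}$. The bounds for $\RR$ on $L^2$ and
$L^\kappa$ then give $\int\Phi(|\RR u|)\le C\int\Phi(|u|)$. If $\zeta$ is
smooth and $0\le\zeta\le1$, then
$\zeta^2\Phi(y)\le\Phi(\zeta y)\le\zeta\Phi(y)$. By (\ref{comm}),
$$
\int_Q\zeta^2\Phi(|\RR d_j|)\le4\int_Q\Phi(|\RR(\zeta d_j)|)+o(1)
\le C\int_Q\zeta\,\Phi(|d_j|)+o(1).
$$
Let $j\to\infty$, and then let $\zeta$ approximate the indicator of a
measurable set. This proves (\ref{loc}). On $\{\xi=0\}$ the functions $d_j$
are nonnegative and tend weakly to zero, so they tend to zero in $L^1$. The
claim for $\RR d_j$ follows from (\ref{loc}).
\end{proof}

We can now prove (\ref{idea}). The last term of (\ref{ren}) is bounded only in
$L^1$. We deal with it by testing with small truncations, a device of Boccardo
and Murat \cite{BM}.

\begin{lem}\label{lem:flux}
Let $\chi$ be Lipschitz, and let $b$ be continuous on $[0,\infty)$ with
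$b(s)\to0$ as $s\to\infty$. Set $\mathbb A_\chi=\KK-U\otimes W$, where
$U,W,\KK$ are formed from the limit $v$. Then
$|\mathbb A_\chi|\le C\|\chi\|_{W^{1,\infty}}|v|_*^2$, and
\begin{equation}\label{id}
b(\xi_j)\Big(\int_0^1\chi\,(G_j-\overline G)\,dz-\mathbb A_\chi:\RR d_j\Big)
\wto0\quad\text{in }L^1(Q).
\end{equation}
\end{lem}

\begin{proof}
The bound for $\mathbb A_\chi$ follows from (\ref{sob}). Let $Y_j$ be the
expression in parentheses in (\ref{id}). It is equi-integrable by
(\ref{equi}). It thus suffices to take $b\in C_c^\infty(\mathbb R)$ and to
prove convergence in distributions.

{\it Step 1.} By (\ref{vel}) and (\ref{sob}),
\begin{gather*}
\xi_j(W_j-W)\to0\ \text{ in }L^2(Q),\\
\xi_j(\KK_j-\KK)\to0,\quad \ep_j\nabla\xi_j\otimes W_j\to0
\ \text{ in }L^1L^{3/2}.
\end{gather*}
Let $\omega_j=\Delta^{-1}\dv(\xi_jW_j-\xi W)$. Subtract from (\ref{psi}) its
weak limit and use (\ref{comm}). This gives
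\begin{align*}
\partial_t\omega_j&=F_j-\overline F-\KK:\RR d_j+e_j+o(1)&&\text{in }L^1(Q),\\
\nabla\omega_j&=(\RR d_j)W+o(1)&&\text{in }L^2(Q),
\end{align*}
where
$$
e_j=-\langle F_j-\overline F\rangle+\Delta^{-1}\dv(f_j-\overline f)
\wto0\quad\text{in }L^r(0,T;W^{1,r}).
$$
In particular $\omega_j$ is bounded in $W^{1,1}(Q)$. Since it tends to zero in
distributions, it tends to zero in $L^1(Q)$.

Next, $(U_j-U)\cdot(\RR d_j)W\to0$ in measure. On $\{\xi>0\}$ this follows
from (\ref{vel}), and on $\{\xi=0\}$ from Lemma \ref{lem:loc}. The product is
equi-integrable, because $U_j-U$ is bounded in $L^2(Q)$ and
$|(\RR d_j)W|^2$ is equi-integrable by (\ref{equi}). So it tends to zero in
$L^1(Q)$. With $D_j=\partial_t+U_j\cdot\nabla$, we conclude that
\begin{equation}\label{Dom}
D_j\omega_j=Y_j+e_j+o(1)\quad\text{in }L^1(Q).
\end{equation}
Hence $D_j\omega_j$ is equi-integrable.

{\it Step 2.} Fix $\zeta\in C_c^\infty(Q)$ and $\ell>0$, and let
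$T_\ell(y)=\max\{-\ell,\min\{y,\ell\}\}$. The function
$\zeta T_\ell(\omega_j)$ is bounded, lies in $W^{1,1}(Q)$, and has spatial
gradient bounded in $L^2(Q)$. By mollification it is an admissible test
function in (\ref{ren}). Writing $b_j=b(\xi_j)$, we obtain
\begin{align*}
\int_Q\zeta b_j\,D_jT_\ell(\omega_j)
&=\int_QT_\ell(\omega_j)\Big(\zeta(\xi_jb'(\xi_j)-b_j)\dv U_j
 +\ep_j\zeta b''(\xi_j)|\nabla\xi_j|^2-b_jD_j\zeta\Big)\\
&\qquad+\ep_j\int_Q\nabla b_j\cdot\nabla\big(\zeta T_\ell(\omega_j)\big).
\end{align*}
By (\ref{den}), the right side is at most $C\ell+o(1)$ in absolute value. The
functions $D_jT_\ell(\omega_j)$ and $D_j\omega_j$ differ only on
$\{|\omega_j|>\ell\}$, whose measure tends to zero. By equi-integrability,
$\limsup_j|\int_Q\zeta b_jD_j\omega_j|\le C\ell$. Since $\ell$ is arbitrary,
\begin{equation}\label{zero}
\int_Q\zeta b_j\,D_j\omega_j\to0 .
\end{equation}

{\it Step 3.} The functions $\zeta b_j$ are uniformly bounded. By (\ref{ren}),
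their time derivatives are bounded in $L^1H^{-3}$. By (S) they are relatively
compact in $L^{r'}(0,T;W^{-1,r'})$, so $\int_Q\zeta b_je_j\to0$. Combining
this with (\ref{Dom}) and (\ref{zero}), we get $\int_Q\zeta b_jY_j\to0$.
\end{proof}

\section{Strong convergence of the density}
Define
$$
\eta(s)=(1+s)^\kappa-1,\qquad h(s)=s\eta'(s)-\eta(s).
$$
The function $h$ is smooth and nondecreasing, and $h(s)=O(s^\kappa)$ at
infinity. Since $2\kappa<q$, the weak limits
$$
\delta=\overline{\eta(\xi_j)}-\eta(\xi)\in L^\infty L^2,\qquad
\Sigma=\overline{(h(\xi_j)-h(\xi))\dv U_j}\in L^1(Q)
$$
are well defined. For $0\le\xi\le L$ and $s\ge0$ we have
$\Phi(|s-\xi|)\le C_L(\eta(s)-\eta(\xi)-\eta'(\xi)(s-\xi))$. Therefore
\begin{equation}\label{coer}
0\le\overline{\Phi(|d_j|)}\le C_L\,\delta\quad\text{on }\{\xi\le L\}.
\end{equation}

By (\ref{vel}), $\eta(\xi_j)(U_j-U)\to0$ in measure. This sequence is bounded
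in $L^p(Q)$ for some $p>1$, so it tends to zero in $L^1(Q)$. We pass to the
limit in (\ref{ren}) with $b=\eta$, dropping the last term, which is
nonpositive. Then we subtract the equation for $\eta(\xi)$ given by (DL). As
the initial densities converge strongly, the result is
\begin{equation}\label{defect}
\delta_t+\dv(\delta U)\le-\Sigma,\qquad\delta|_{t=0}=0,
\end{equation}
for nonnegative test functions in $C_c^\infty([0,T)\times\T)$. The flux
identity controls the right side.

\begin{lem}\label{lem:src}
Let $K=1+\int_0^1|\overline G|\,dz+|v|_*^2$, so that $K\in L^1(Q)$. For every
$L>0$,
\begin{equation}\label{src}
-\Sigma\le C_LK\delta\quad\text{almost everywhere on }\{\xi\le L\}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove (\ref{src}) integrated over any measurable set
$S\subset\{\xi\le L\}$ on which $K$ is bounded. Put
$$
k(s,z)=\frac{m(z)}{\nu(s,z)},\qquad B_j=(h(\xi_j)-h(\xi))\,k(\xi_j,z).
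$$
By (\ref{flux}), $\dv U_j=\int_0^1k(\xi_j,z)(G_j+n\xi_j^\gamma)\,dz$. Hence
$(h(\xi_j)-h(\xi))\dv U_j=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int_0^1B_j\,n\,(\xi_j^\gamma-\xi^\gamma)\,dz,\qquad
I_2=\int_0^1B_j\,(\overline G+n\xi^\gamma)\,dz,\\
I_3=\int_0^1B_j\,(G_j-\overline G)\,dz .
\end{gather*}
Since $h$ is nondecreasing, $I_1\ge0$.

The function $k$ is $C^1$ in $s$, and
\begin{equation}\label{kb}
|k|+|k_z|+|k_{zz}|\le C(1+s)^{-\beta}.
\end{equation}
As $\kappa<\beta$, we have $|B_j|\le C_L$ on $S$. Treating $|d_j|\le1$ and
$|d_j|>1$ separately, we find
$$
\big|B_j-h'(\xi)k(\xi,z)\,d_j\big|\le C_L\Phi(|d_j|)\quad\text{on }S.
$$
The part of $I_2$ that is linear in $d_j$ has a fixed bounded coefficient on
$S$, so it tends weakly to zero. By (\ref{coer}),
\begin{equation}\label{I2}
\limsup_j\Big|\int_SI_2\Big|\le C_L\int_SK\delta .
\end{equation}

For $I_3$ we separate the variables $s$ and $z$ by Taylor's formula:
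$$
k(s,z)=k(s,0)+z\,k_z(s,0)+\int_0^1(z-y)_+\,k_{zz}(s,y)\,dy
=\int\chi_\alpha(z)k_\alpha(s)\,d\pi(\alpha).
$$
Here $\pi$ consists of two unit masses and Lebesgue measure on $(0,1)$. The
functions $\chi_\alpha$ are bounded in $W^{1,\infty}$, and
$|k_\alpha(s)|\le C(1+s)^{-\beta}$ by (\ref{kb}). Lemma \ref{lem:flux} applies
with $\chi=\chi_\alpha$, both for $b=hk_\alpha$ and for $b=k_\alpha$. We test
the first statement with ${\bf 1}_S$ and the second with $h(\xi){\bf 1}_S$,
subtract, and integrate in $\alpha$. By dominated convergence,
$$
\int_SI_3=\int\!\!\int_S(h(\xi_j)-h(\xi))\,k_\alpha(\xi_j)\,
\mathbb A_{\chi_\alpha}:\RR d_j\;dxdt\,d\pi(\alpha)+o(1).
$$
The integrand is bounded in absolute value by
$$
C_L|v|_*^2\min\{|d_j|,1\}\,|\RR d_j|
\le C_L|v|_*^2\big(\Phi(|d_j|)+\Phi(|\RR d_j|)\big).
$$
By (\ref{loc}) and (\ref{coer}), the bound (\ref{I2}) holds for $I_3$ as well.
Adding the three contributions gives $-\int_S\Sigma\le C_L\int_SK\delta$.
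\end{proof}

The coefficient $K$ is only integrable, and (\ref{src}) deteriorates as $L$
grows. We handle both points by estimating the mass of the set where the defect
is positive.

\begin{lem}\label{lem:strong}
$\xi_j\to\xi$ in measure on $Q$.
\end{lem}

\begin{proof}
Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, $\vartheta=1$ on $[0,1]$
and $\vartheta=0$ on $[2,\infty)$. For $L,a>0$ define
$$
\Lambda(s,y)=s\,\vartheta(s/L)\,\frac y{y+a}\qquad(s,y\ge0).
$$
This function is smooth with bounded first derivatives. It satisfies
$\Lambda_y\ge0$, $\Lambda(s,0)=0$ and
$$
|\Lambda-s\Lambda_s|\le Cs\,{\bf 1}_{\{s\ge L\}},\qquad
0\le y\Lambda_y\le2L\,{\bf 1}_{\{s\le2L\}}\frac{ay}{(y+a)^2},
$$
with $C$ independent of $L$ and $a$.

Mollify the continuity equation and (\ref{defect}) in $x$. Since
$\xi,\delta\in L^2(Q)$, the commutators tend to zero in $L^1(Q)$ by (DL). The
time derivative of $\delta^\sigma$ is an integrable function plus a
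nonpositive measure. As $\Lambda_y\ge0$, the measure contributes with the same
sign to the chain rule for $\Lambda(\xi^\sigma,\delta^\sigma)$. Letting
$\sigma\to0$ and using Lemma \ref{lem:src}, we obtain for almost every $t$
\begin{align*}
\int_{\T}\Lambda(\xi,\delta)(t)
&\le\int_0^t\!\!\int_{\T}\Big((\Lambda-\xi\Lambda_s-\delta\Lambda_y)\dv U
 -\Lambda_y\Sigma\Big)\\
&\le C\int_{\{\xi\ge L\}}\xi|\dv U|
 +C_L\int_Q\big(|\dv U|+K\big)\frac{a\delta}{(\delta+a)^2}.
\end{align*}
The last fraction is at most $1/4$ and tends to zero pointwise as $a\to0$.
Therefore
$$
\int_{\{\delta(t)>0\}}\xi\,\vartheta(\xi/L)\,dx
\le C\int_{\{\xi\ge L\}}\xi|\dv U|\,dxdt .
$$
Since $\xi\dv U\in L^1(Q)$, the right side tends to zero as $L\to\infty$. Thus
$\delta=0$ almost everywhere on $\{\xi>0\}$. By (\ref{coer}), $d_j\to0$ in
measure there. Lemma \ref{lem:loc} gives the same on $\{\xi=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
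The limit $(\xi,v)$ satisfies the continuity equation, and
$\xi\in C([0,T];L^1)$ by (DL). By Lemma \ref{lem:strong} and (\ref{den}),
$$
\xi_j^\gamma\to\xi^\gamma\ \text{ in }L^1(Q),\qquad
\xi_j\to\xi,\quad\sqrt{\lambda(\rho_j)}\to\sqrt{\lambda(\rho)}
\ \text{ in }L^2((0,T)\times\Omega).
$$
The sequence $\sqrt{\lambda(\rho_j)}\dv v_j$ is bounded in $L^2$, so it
converges weakly to $\sqrt{\lambda(\rho)}\dv v$. Consequently
$\lambda(\rho_j)\dv v_j\wto\lambda(\rho)\dv v$ in $L^1$. The first three terms
of (\ref{weak}) converge by Lemma \ref{lem:vel}, and
$\ep_j\nabla\rho_j\otimes v_j\to0$ in $L^1$. The initial momenta converge in
$L^1$. Hence $(\xi,v)$ satisfies (\ref{weak}).

The right side of (\ref{energy}) converges, and its left side is lower
semicontinuous after integration against a nonnegative function of $t$. This
proves (\ref{energy}). The bounds in Definition \ref{def}(i) and (\ref{bound})
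follow from (\ref{unif}) and (\ref{den}). The approximate solutions exist for
all time, so a diagonal subsequence gives one solution on every interval
$[0,T]$.
\end{proof}

\end{document}
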